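\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof for the equitable coloring\\ of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper coloring is equitable if no color class has two more vertices than another. The class $\mathcal{G}_{m_1,m_2}$ consists of the graphs whose subgraphs have at most $m_1$ edges per vertex and whose bipartite subgraphs have at most $m_2$ edges per vertex. For $m_1\leq 1.8m_2$, Liu and Zhang proved that a graph $G\in\mathcal{G}_{m_1,m_2}$ has an equitable $r$-coloring for all $r\geq\Delta(G)$ once $\Delta(G)\geq \frac{2m_1}{1-\beta}$, where $\beta\in[\frac12,1)$ is a root of an explicit cubic. We give a short, self-contained proof of this theorem. It is an induction on the number of edges, based on an exchange between two color classes. The proof needs only $\Delta(G)\geq 4m_1$ and makes no use of $m_2$. In particular, it covers $d$-degenerate graphs with $\Delta(G)\geq 4d$, and $k$-planar graphs with $k\geq2$ and $\Delta(G)\geq 15.24\sqrt{k}$.
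\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $|G|$ and $\lVert G\rVert$ denote the numbers of vertices and edges of $G$. A proper coloring of $G$ with $r$ colors is an \textit{equitable $r$-coloring} if each color class has $\lfloor |G|/r\rfloor$ or $\lceil |G|/r\rceil$ vertices. The term is due to Meyer \cite{Meyer}, and \cite{KKX} is a recent survey.

Answering a question of Erd\H{o}s, Hajnal and Szemer\'edi \cite{HS} showed that such a coloring exists whenever $r>\Delta(G)$. Shorter proofs were given by Kierstead and Kostochka \cite{KK08} and, very recently, by DeBiasio \cite{DeB}. Chen, Lih, and Wu \cite{CLW} predicted what happens at $r=\Delta(G)$.

\begin{conjecture}[Chen-Lih-Wu Conjecture]\label{conj}
For $r\geq3$, a connected graph $G$ with $\Delta(G)\leq r$ is equitably $r$-colorable unless $G=K_{r+1}$, or $r$ is odd and $G=K_{r,r}$.
\end{conjecture}

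Much of the work on this conjecture concerns sparse graphs. The planar case was settled for $r\geq13$ by Zhang and Yap \cite{ZY}, for $r\geq 9$ by Nakprasit \cite{Nak}, and for $r\geq8$ by Kostochka, Lin, and Xiang \cite{KLX}. Cranston and Mahmoud \cite{CM} treated $1$-planar graphs for $r\geq13$, and Kostochka and Nakprasit \cite{KN} studied graphs of average degree at most $r/5$.

Liu and Zhang \cite{LZ} obtained a general result in terms of two densities. For positive reals $m_1$ and $m_2$, write $G\in\mathcal{G}_{m_1,m_2}$ if all subgraphs $H$ of $G$ satisfy $\lVert H\rVert\leq m_1|H|$ and the bipartite ones also satisfy $\lVert H\rVert\leq m_2|H|$. We abbreviate $\mathcal{G}_{m,m}$ to $\mathcal{G}_m$.

\begin{thm}[Liu and Zhang \cite{LZ}]\label{thm-LZ}
Suppose that $m_1\leq1.8m_2$ and that $\beta$ is a real root of
\[
2m_2(1-x)(1+x)^2-m_1x(2+x).
\]
Then every $G\in\mathcal{G}_{m_1,m_2}$ with $\Delta(G)\geq\frac{2}{1-\beta}m_1$ has an equitable $r$-coloring for each $r\geq\Delta(G)$.
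\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm-LZ}. Since $\frac12\leq\beta<1$ (Lemma \ref{lem:root}), its hypotheses give $m_1\leq r/4$. Hence it is a special case of the following statement.

\begin{thm}\label{thm-main}
Let $r$ be a positive integer. Every $G\in\mathcal{G}_{r/4}$ with $\Delta(G)\leq r$ has an equitable $r$-coloring.
\end{thm}

A graph is \textit{$d$-degenerate} if each of its nonempty subgraphs has minimum degree at most $d$. Such graphs lie in $\mathcal{G}_d$, so we obtain the next corollary, which appears in \cite{LZ} with $6.21d$ in place of $4d$.

\begin{cor}
A $d$-degenerate graph $G$ has an equitable $r$-coloring for every positive integer $r\geq\max\{\Delta(G),4d\}$.
\end{cor}

In a recent preprint, Choi and Sieniawski \cite{CS} prove Conjecture \ref{conj} in full. Their theorem implies all the statements above, so our contribution is the proof. Their argument is much longer than that of \cite{LZ}, and it builds on Brooks' theorem and on the analysis of minimal counterexamples in \cite{KK12}. The proof in \cite{LZ} chooses an extremal coloring, finds a large strong component in an auxiliary digraph, and uses a weight function to find a vertex with many ``nice solo neighbors'' in a terminal class. We need none of these steps, nor the Hajnal-Szemer\'edi theorem.

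Our idea is not to repair a coloring that fails to extend to its last vertex. Instead, we extract from it some independent sets of the correct size that meet many edges, and delete them. The remaining graph may have maximum degree larger than the number of remaining colors, but it has so few edges that induction still applies.

Several ingredients come from earlier work. The digraph of color classes and its accessible classes are standard; see \cite{HS,KK08}. Comparing the number of edges leaving these classes with a density bound is also standard; see \cite{ZY,KN,LZ}. Lowering the number of colors under a bound on the number of edges goes back to \cite{ZY,KN,Nak}. The exchange in Lemma \ref{lem:exchange} is a variant of a Kempe interchange, and exchanges that bring several vertices into the small class at once are also central to \cite{CS}. What we add is the edge count in Lemma \ref{lem:exchange} and the bound \eqref{def-f} that it preserves.

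\section{Preliminaries}

We first verify the range of $\beta$. This is the only place where $m_2$ plays a role.

\begin{lem}\label{lem:root}
The number $\beta$ in Theorem \ref{thm-LZ} satisfies $\frac12\leq\beta<1$.
\end{lem}

\begin{proof}
The cubic is negative for $x\geq1$, so $\beta<1$. With $y=(1+\beta)^2$ we have
$0\leq 2m_2(1-\beta)y=m_1(y-1)$. Thus $y\geq 1$ and $2(1-\beta)y\leq1.8(y-1)$, that is, $(2\beta-0.2)(1+\beta)^2\geq1.8$. The left side is at most $0$ if $\beta\leq0.1$, and is less than $0.8\cdot1.5^2=1.8$ if $0.1<\beta<\frac12$. Hence $\beta\geq\frac12$.
\end{proof}

Graphs in $\mathcal{G}_{1/4}$ have no edges, so from now on we fix an integer $r\geq2$ and put
\[
h=r/2 .
\]
Every graph in $\mathcal{G}_{r/4}$ is $h$-degenerate, because its subgraphs have average degree at most $h$. For disjoint vertex sets $X$ and $Y$, let $e(X,Y)$ be the number of edges joining them. A vertex set \textit{meets} an edge if it contains an end of that edge.

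The next reduction is routine and is also made in \cite{LZ}.

\begin{lem}\label{lem:divisible}
If Theorem \ref{thm-main} holds for graphs of order divisible by $r$, then it holds for all graphs.
\end{lem}

\begin{proof}
Use induction on $|G|$, and write $|G|=rs-t$ with $0\leq t<r$. If $t\leq h$, then the disjoint union of $G$ and $K_t$ lies in $\mathcal{G}_{r/4}$, has maximum degree at most $r$, and has order $rs$. Color it equitably and delete $K_t$. Each class loses at most one vertex, so $G$ is colored equitably.

If $t>h$, choose a vertex $x$ of degree at most $h$ and color $G-x$ equitably by induction. Then $t+1$ classes have size $s-1$ and the others have size $s$. One of the former contains no neighbor of $x$, and we add $x$ to it.
\end{proof}

For integers $k$ with $h<k\leq r$, define
\begin{equation}\label{def-f}
g(k)=\max\{2k-r,\tfrac32\}\qquad\text{and}\qquad f(k)=(k-h)^2+k-g(k).
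\end{equation}
The term $\frac32$ matters only when $r$ is odd and $k=h+\frac12$. The following lemma is the key step. It turns a class that is one vertex short into a full class that meets many edges.

\begin{lem}\label{lem:exchange}
Let $F$ be a graph with $\Delta(F)\leq r$, and let $h<b\leq r$. Let $W,U_1,\ldots,U_b$ be disjoint independent sets of $F$ with $|W|=s-1$ and $|U_1|=\cdots=|U_b|=s$. If every vertex of $U_1\cup\cdots\cup U_b$ has a neighbor in $W$, then $F$ has an independent set of size $s$ that meets at least $g(b)s$ edges.
\end{lem}

\begin{proof}
Choose $U\in\{U_1,\ldots,U_b\}$ with $e(W,U)$ minimum. As $|U|>|W|$, some component $K$ of $F[W\cup U]$ has $\ell$ vertices in $W$ and $\ell'>\ell$ vertices in $U$. Every vertex of $U$ has a neighbor in $W$, so $1\leq\ell\leq s-1$. The connected graph $K$ has at least $\ell+\ell'-1$ edges, and each of the other $s-\ell'$ vertices of $U$ sends an edge to $W$. Hence $e(W,U)\geq s-1+\ell$, and the sum $\sigma$ of the degrees of the vertices of $W$ satisfies
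\begin{equation}\label{eq:sigma}
b(s-1+\ell)\leq\sigma\leq r(s-1).
\end{equation}

Obtain $I$ from $W$ by replacing the $\ell$ vertices of $W\cap V(K)$ with any $\ell+1$ vertices of $U\cap V(K)$. Then $|I|=s$, and $I$ is independent because $K$ is a component. The removed vertices have degree at most $r$ and the added ones have degree at least $1$. So the number $c$ of edges met by $I$ is at least $\sigma-r\ell+\ell+1$. Both bounds in \eqref{eq:sigma} together give
\[
c\geq\sigma-r\ell\geq 2\sigma-r(s-1)-r\ell\geq(2b-r)(s-1+\ell)\geq(2b-r)s.
\]
Since $b\geq2$, $2b-r\geq1$ and $s\geq2$, the lower bound in \eqref{eq:sigma} also gives
\[
c\geq b(s-1-\ell)+(2b-r+1)\ell+1\geq2(s-1)+1\geq\tfrac32s. \qedhere
\]
\end{proof}

We can now state the result that is proved by induction. The degree bound $r$ stays fixed, while the number of colors may drop.

\begin{thm}\label{thm-final}
Let $k$ and $s$ be positive integers with $h<k\leq r$. If $G$ is an $h$-degenerate graph with $|G|=ks$, $\Delta(G)\leq r$ and $\lVert G\rVert\leq f(k)s$, then $G$ has an equitable $k$-coloring.
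\end{thm}

A graph in $\mathcal{G}_{r/4}$ of order $rs$ has at most $h^2s=f(r)s$ edges. Therefore the case $k=r$ and Lemma \ref{lem:divisible} yield Theorem \ref{thm-main}, and with it Theorem \ref{thm-LZ}.

\section{Proof of Theorem \ref{thm-final}}

We use induction on $\lVert G\rVert$, for all $k$ simultaneously. The edgeless case is trivial. Otherwise, degeneracy applied to the non-isolated vertices gives a vertex $x$ with $1\leq\deg(x)\leq h$. Delete one edge at $x$, take an equitable $k$-coloring by induction, and uncolor $x$. This partitions $V(G)\setminus\{x\}$ into independent sets $V_1,\ldots,V_k$ of $G$, where $|V_1|=s-1$ and all the others have size $s$.

For $i\neq j$, draw an arc from $V_i$ to $V_j$ if some vertex of $V_i$ has no neighbor in $V_j$, and call that vertex a \textit{witness} of the arc. A class is \textit{accessible} if it has a directed path, possibly of length zero, to $V_1$. Number the classes so that $V_1,\ldots,V_a$ are the accessible ones, and put
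\[
b=k-a,\qquad B=\{x\}\cup V_{a+1}\cup\cdots\cup V_k .
\]

Suppose that $x$ has no neighbor in some accessible class. Put $x$ into that class, take a directed path from it to $V_1$, and move a witness of each arc of the path into the next class. Every class on the path gains one vertex that has no neighbor in it, and every such class except $V_1$ loses one. This is an equitable $k$-coloring of $G$.

So we may assume that $x$ has a neighbor in each accessible class. In particular, $1\leq a\leq h$ and $b\geq1$. Moreover, no arc leads from an inaccessible class to an accessible one. Thus
\begin{equation}\label{eq:dominate}
\text{every vertex of $B$ has a neighbor in each of $V_1,\ldots,V_a$.}
\end{equation}
It follows that $a(bs+1)\leq\lVert G\rVert\leq f(k)s$. Using $g(k)\geq2k-r$, and then $k=a+b$ and $r=2h$, we obtain
\begin{equation}\label{eq:key}
ab<f(k)\leq(k-h)^2+r-k=ab+(b-h)^2-(a-1)(r-k).
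\end{equation}

\begin{claim}\label{claim:b}
$b>h$.
\end{claim}

\begin{proof}
If $k=h+\frac12$, then $f(k)=k-\frac54<a+b-1\leq ab$, contrary to \eqref{eq:key}. Hence $k\geq h+1$, which means that $a-1\geq h-b$. Also $r-k\geq h-b$, because $a\leq h$. If $b\leq h$, these two inequalities give $(a-1)(r-k)\geq(b-h)^2$, again contrary to \eqref{eq:key}.
\end{proof}

Let $F=G[V_1\cup B]$, a graph on $(b+1)s$ vertices. It arises from $G$ by deleting $V_2,\ldots,V_a$, which removes at least $(a-1)bs$ edges by \eqref{eq:dominate}. Since \eqref{eq:key} gives $f(k)\leq ab+(b-h)^2$, we have
\[
\lVert F\rVert\leq f(k)s-(a-1)bs\leq\big((b-h)^2+b\big)s .
\]
By \eqref{eq:dominate} and Claim \ref{claim:b}, Lemma \ref{lem:exchange} applies to $F$ with $W=V_1$ and $U_i=V_{a+i}$. It provides an independent set $I$ of size $s$ such that
\[
\lVert F-I\rVert\leq\big((b-h)^2+b-g(b)\big)s=f(b)s .
\]
Now $F-I$ is a subgraph of $G$ with $bs$ vertices and fewer edges than $G$, and $h<b\leq r$. By induction, it splits into $b$ independent sets of size $s$. Together with $I$ and $V_2,\ldots,V_a$, these sets form an equitable $k$-coloring of $G$. \qed

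\section{Concluding Remarks}

Liu and Zhang applied Theorem \ref{thm-LZ} to \textit{$k$-planar graphs}, those having a drawing in the plane with at most $k$ crossings on each edge. These classes are closed under taking subgraphs, so known edge bounds place them in $\mathcal{G}_m$ for the values of $m$ below. The last two columns show the lower bounds on $\Delta(G)$ required in \cite{LZ} and by Theorem \ref{thm-main}.

\begin{center}
\begin{tabular}{|c|cc|c|c|}
\hline
graph class & $m$ & Ref. & bound in \cite{LZ} & $4m$ \\ \hline
$2$-planar & $5$ & \cite{PT} & $24$ & $20$ \\ \hline
$3$-planar & $5.5$ & \cite{PRTT} & $33$ & $22$ \\ \hline
$4$-planar & $6$ & \cite{Ack} & $38$ & $24$ \\ \hline
$k$-planar, $k\geq2$ & $3.81\sqrt{k}$ & \cite{Ack} & $19.57\sqrt{k}$ & $15.24\sqrt{k}$ \\ \hline
\end{tabular}
\end{center}

\begin{cor}
For $k\geq2$, a $k$-planar graph $G$ has an equitable $r$-coloring whenever $r\geq\max\{\Delta(G),15.24\sqrt{k}\}$. For $k=2,3,4$, the second term may be replaced by $20$, $22$, $24$, respectively.
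\end{cor}

For planar and $1$-planar graphs, Theorem \ref{thm-main} requires $r\geq12$ and $r\geq16$, so it does not replace the specialized arguments of \cite{KLX,CM}. The constant $4$ is the natural limit of our method. Indeed, $ab\leq r^2/4$ whenever $a+b=r$, so the inequality $ab<f(r)$ would carry no information if $f(r)$ were larger than $r^2/4$.

\end{document}
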